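\documentclass[aps,pra,reprint,longbibliography,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\begin{document}
\title{Interval-controlled ordering at finite connectivity in measured quantum Boltzmann samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the measurement--feedback interval controls ordering in quantum Boltzmann samplers whose qubits have as few as three neighbors. Earlier proofs required dense coupling. For any ferromagnetic network, we bound the stationary law of the measurement record between two Ising laws, at a nonzero interval and uniformly in system size. For weak partial reset, both bounds approach the programmed law at half its temperature. On the regular tree of any degree $d\ge3$, the sampler then magnetizes spontaneously at every coupling above one half of the equilibrium threshold. In an explicit window of subcritical couplings, shortening the interval alone turns a unique stationary state into coexisting ordered states. On random regular graphs it raises the mixing time from logarithmic to exponential in the number of qubits. We also prove that the Curie--Weiss threshold, previously obtained from a limiting map, governs the true stationary law. This holds at every reset strength for dense networks and, to any prescribed accuracy, for random regular graphs of sufficiently large fixed degree.
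\end{abstract}

\maketitle

\section{Introduction}

A Boltzmann machine is programmed through its weights, while its output is produced by an update rule~\cite{Ackley1985,Glauber1963}. When that rule is built from engineered dissipation~\cite{Verstraete2009}, measurement, and feedback, the output need not belong to the same thermodynamic phase as the programmed law. Hardware couples each qubit to only a few others, so it matters whether such a change of phase is possible at finite connectivity.

Wang \emph{et al.}~\cite{Wang2026} studied partially resetting qubits that are read out at intervals $\Delta$. They derived the Markov kernel of the record and showed that its Curie--Weiss limiting map bifurcates below the equilibrium threshold. They left open both sparse graphs and a limit theorem for the stationary law. For a related model with continuous dephasing, Zhang \emph{et al.}~\cite{Zhang2026} proved a stationary limit for all-to-all coupling and gave numerical evidence of ordering on the square lattice. Neither work proves ordering at finite degree.

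The obstacle is that local fields fluctuate at finite degree and the record has no known Gibbs form. Ordering of irreversible parallel dynamics has been proved for weak noise added to a deterministic rule, as in Toom's theorem~\cite{Toom1980} and for majority voting on trees~\cite{Bramson2021,DingHuang2025}. Here the noise cannot be taken small, because the programmed law must remain disordered. Certain parallel rules with explicit invariant laws approximate the Ising law, when the flip probability vanishes as the volume grows~\cite{DaiPra2012,Procacci2016}. On Euclidean lattices, the Ising uniqueness region is stable under irreversible perturbations away from the critical point, but that theory does not reach coexistence~\cite{Crawford2016}.

We keep the protocol of Ref.~\cite{Wang2026} and prove that its stationary law lies between two Ising laws with enhanced coupling and small opposite fields. The bound holds at an interval that does not shrink with system size. Let $J_c$ be the equilibrium threshold on the tree of degree $d\ge3$. For every $J>J_c/2$, the sampler orders when the reset is weak and the interval is short compared with the relaxation time. Ordering below $J_c$ also occurs for every $d\ge3$ at the reset parameter $s=0.6$ used in Ref.~\cite{Wang2026}. On random regular graphs this order survives for an exponentially long time. A separate argument proves the missing stationary limit theorem and extends it to sparse networks of large degree.

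Section~II derives the Gibbs bounds and the half-temperature law. Section~III proves ordering on regular trees and its loss at long intervals. Section~IV treats finite random regular graphs. Section~V gives the stationary threshold for dense and sparse population networks.

\section{Gibbs bounds for the measurement record}
\subsection{Protocol and flip probabilities}

The programmed law on $N$ spins $z_i=\pm1$ and its local fields are
\begin{equation}
\begin{aligned}
 p_{\rm tar}(\bm z)&\propto\exp\Bigl(\sum_i b_iz_i+\sum_{i<j}J_{ij}z_iz_j\Bigr),\\
 a_i(\bm z)&=b_i+\sum_{j\ne i}J_{ij}z_j .
\end{aligned}
\end{equation}
Unless stated otherwise, $J_{ij}=J_{ji}\ge0$. We write $M=N^{-1}\sum_iz_i$ and $A=\max_i(|b_i|+\sum_jJ_{ij})$.

In each round, all qubits are measured in $Z$ and the fields computed from the outcomes are held for a time $\Delta$. A qubit with field $a$ undergoes partial resets at rate $\nu$ toward the pure state with Bloch vector $\bm n=(\sech a,0,u)$, where $u=\tanh a$. Each reset retains an amplitude $s\in[0,1)$ of the orthogonal state. The Bloch vector therefore relaxes at rate $\kappa=\nu(1-s)$ transverse to $\bm n$ and at rate $\kappa(1+s)$ along it. Given the present record, the next outcomes are independent, with~\cite{Wang2026}
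\begin{equation}
\begin{gathered}
 \E[z'|z,a]=U(a)z+D(a),\\
 U=E-(E-L)u^2,\qquad D=(1-L)u,
\end{gathered}
\label{eq:mean}
\end{equation}
where $E=e^{-\kappa\Delta}$ and $L=E^{1+s}$. We call the network kernel $P$. Its entries are positive, so a finite network converges to a unique stationary law $\pi$.

Put $p=1-E$ and $\alpha=(E-L)/(1-E)$. The inequalities $E\le E^s\le1-s+sE$ give $sE\le\alpha<1$, and $\alpha\to s$ as $\Delta\to0$. By Eq.~\eqref{eq:mean}, spin $i$ flips with probability $p\,w(z_ia_i)$, where
\begin{equation}
 w(a)=\tfrac12(1-\tanh a)(1-\alpha\tanh a).
\end{equation}
Opposite flips are related by
\begin{equation}
 \frac{w(-a)}{w(a)}=e^{2\phi_\alpha(a)},\quad
 \phi_\alpha(a)=a+\artanh(\alpha\tanh a).
 \label{eq:phi}
\end{equation}
At $\alpha=s$, this is the effective field found in Ref.~\cite{Zhang2026} for strong dephasing. Differentiation gives
\begin{align*}
 -w'&=\tfrac12(1-u^2)(1+\alpha-2\alpha u)\le(1-u^2)(1+|u|),\\
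 -(\log w)'&=1+u+\frac{\alpha(1-u^2)}{1-\alpha u}\le2(1+u),
\end{align*}
and hence
\begin{equation}
 0<w\le2,\quad 0<-w'\le\tfrac54,\quad |(\log w)'|\le4 .
 \label{eq:wbounds}
\end{equation}

For two laws, write $\mu\preceq\mu'$ if $\mu(F)\le\mu'(F)$ for every observable $F$ that is increasing in each spin. The probability of the outcome $+1$ increases with $z$ because $U\ge L>0$, and with $a$ because $w'<0$. Generating the outcomes from common uniform random numbers thus preserves the order of two records. Consequently $PF$ is increasing whenever $F$ is, and $P$ preserves $\preceq$.

\subsection{One round applied to a Gibbs law}

For $\beta>0$, define the comparison laws and the mismatch
\begin{equation}
\begin{aligned}
 \mu_{\beta,g}(\bm z)&\propto p_{\rm tar}(\bm z)^\beta\,e^{g\sum_iz_i},\\
 \delta&=\max_{i,\bm z}|\phi_\alpha(a_i)-\beta a_i| .
\end{aligned}
\end{equation}
Suppose that a field $h$ satisfies
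\begin{equation}
 \delta+\Gamma p\le h\le1,\quad p\le\tfrac14,\quad \Gamma=17Ae^{8A+4}.
 \label{eq:condition}
\end{equation}
We show that one round moves $\mu=\mu_{\beta,-h}$ upward. Let $\bm z^j$ be $\bm z$ with spin $j$ reversed. Equation~\eqref{eq:phi} gives
\begin{equation}
 \frac{\mu(\bm z^j)\,w(-z_ja_j)}{\mu(\bm z)\,w(z_ja_j)}
 =e^{2z_j[\phi_\alpha(a_j)-\beta a_j+h]} .
 \label{eq:imbalance}
\end{equation}
For single-spin dynamics in continuous time, this imbalance would suffice, by the standard comparison of attractive processes~\cite{Holley1974,Liggett1985}. A synchronous round flips of order $pN$ spins, and their mutual influence must be controlled uniformly in $N$.

To do so, interpolate between the identity and $P$. For $0<t\le p$, let $P_t(\bm y|\bm z)=\prod_jq_j$, where
\[
 q_j=\begin{cases}t\,w(z_ja_j),&y_j\ne z_j,\\ 1-t\,w(z_ja_j),&y_j=z_j,\end{cases}
\]
and all fields are evaluated at $\bm z$. Let $F$ be increasing. Denote by $\nabla_iF\ge0$ its increment when $y_i$ changes from $-1$ to $+1$, with the other outcomes $\bm y_{-i}$ fixed. The product rule, used as in Russo's formula, gives
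\begin{equation}
\begin{aligned}
 \frac{d}{dt}\mu(P_tF)&=\sum_i\sum_{\bm y_{-i}}\nabla_iF(\bm y_{-i})\,S_i(\bm y_{-i}),\\
 S_i(\bm y_{-i})&=-\sum_{\bm z}\mu(\bm z)\,z_i\,w(z_ia_i)\,Q(\bm z),
\end{aligned}
\label{eq:russo}
\end{equation}
with $Q(\bm z)=\prod_{j\ne i}q_j$. It is enough to prove $S_i\ge0$.

Fix $i$ and $\bm y_{-i}$. On configurations with $z_i=+1$, introduce the probability law
\[
 \rho(\bm z)=\mathcal N^{-1}\mu(\bm z)\,w(a_i)\,Q(\bm z).
\]
Pair $\bm z$ with $\bm z^i$ in $S_i$ and put $R=Q(\bm z^i)/Q(\bm z)$. Equation~\eqref{eq:imbalance} and Jensen's inequality yield
\begin{equation}
 \frac{S_i}{\mathcal N}\ge e^{2(h-\delta)}\rho(R)-1
 \ge e^{2(h-\delta)+\rho(\log R)}-1 .
 \label{eq:jensen}
\end{equation}
Reversing a spin $l\ne j$ shifts $a_j$ by $2J_{jl}$ in magnitude. Since $1-tw\ge1/2$, Eq.~\eqref{eq:wbounds} bounds the resulting change of $\log q_j$ by
\begin{equation}
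 8J_{jl}\ \ \text{if }z_j\ne y_j,\qquad
 5tJ_{jl}\ \ \text{if }z_j=y_j .
 \label{eq:sensitivity}
\end{equation}

The first case is rare under $\rho$, whatever the outcomes $\bm y_{-i}$. To see this, take $j\ne i$ and a configuration with $z_j=y_j$, and compare $\rho(\bm z^j)$ with $\rho(\bm z)$. By Eq.~\eqref{eq:imbalance}, the factors $\mu q_j$ contribute at most
\[
 e^{2(\delta+h)}\frac{t\,w(z_ja_j)}{1-t\,w(z_ja_j)}\le4te^4
\]
to the ratio. The factor $w(a_i)$ and the remaining $q_l$ together contribute at most $\exp(8\sum_lJ_{jl})\le e^{8A}$. Summing over such configurations gives
\begin{equation}
 \rho(z_j\ne y_j)\le4te^{8A+4}.
\end{equation}
Equation~\eqref{eq:sensitivity} with $l=i$ now implies
\[
 \rho(\log R)\ge-\sum_jJ_{ij}\bigl(5t+32te^{8A+4}\bigr)\ge-2\Gamma p .
\]
The exponent in Eq.~\eqref{eq:jensen} is therefore nonnegative, and $S_i\ge0$. Integrating Eq.~\eqref{eq:russo} from $0$ to $p$ proves the first of the relations
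\begin{equation}
 \mu_{\beta,-h}\preceq\mu_{\beta,-h}P,\qquad
 \mu_{\beta,h}P\preceq\mu_{\beta,h},
 \label{eq:oneround}
\end{equation}
where $\mu P$ is the law after one round. The second follows by reversing all spins and biases.

\subsection{Stationary bounds and the half-temperature law}

Because $P$ preserves $\preceq$, Eq.~\eqref{eq:oneround} can be iterated, and both sequences converge to $\pi$. Thus every finite ferromagnetic network satisfying Eq.~\eqref{eq:condition} obeys
\begin{equation}
 \mu_{\beta,-h}\preceq\pi\preceq\mu_{\beta,h}.
 \label{eq:bracket}
\end{equation}
The network enters the hypothesis only through $A$ and $\delta$. Its size and its mixing time play no role.

The effective field becomes linear at $\alpha=1$, where $\phi_1(a)=2a$. Measure the distance from this point by
\begin{equation}
 \varepsilon=1-s+\kappa\Delta=(1-s)(1+\nu\Delta).
\end{equation}
Then $p\le\varepsilon$ and $1-\alpha\le1-sE\le\varepsilon$. For $\beta=2$, the mean value theorem gives $\delta\le\frac12(1-\alpha)\sinh2A$. Hence
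\begin{equation}
 \mu_{2,-h}\preceq\pi\preceq\mu_{2,h},\qquad
 h=\bigl(\Gamma+\tfrac12\sinh2A\bigr)\varepsilon,
 \label{eq:half}
\end{equation}
provided $h\le1$ and $\varepsilon\le1/4$. For increasing observables, a weakly resetting sampler therefore reproduces the normalized square $p_{\rm tar}^2$ up to a bias of order $\varepsilon$. This is the programmed law at half its temperature. The limit $\varepsilon\to0$ can be reached at fixed $\nu\Delta$ by letting $s\to1$.

Uniformity in $N$ allows the thermodynamic limit to be taken first. On the square torus with coupling $J$ and uniform bias $b$, the limiting Ising magnetization is continuous at positive field. Equation~\eqref{eq:half} and Yang's formula~\cite{Yang1952} then give
\begin{equation}
 \lim_{b\to0^+}\lim_{\varepsilon\to0}\lim_{N\to\infty}\pi(M)
 =\bigl[1-\sinh^{-4}(4J)\bigr]^{1/8}
 \label{eq:square}
\end{equation}
for $\sinh4J>1$. The innermost limit may be read as either a lower or an upper limit. The programmed law orders only for $\sinh2J>1$. In Eq.~\eqref{eq:square} the bias is removed last; the next section works at zero bias and nonzero $\varepsilon$.

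\section{Ordering at finite degree}\label{sec:tree}
\subsection{Thermodynamic limit on the regular tree}

Consider the infinite tree of degree $d\ge3$, with coupling $J>0$ on each edge and zero bias. Starting from the all-plus record, the law decreases in the order $\preceq$ to a stationary state. Call its magnetization $m_\infty\ge0$. The all-minus record gives the reversed state, and every other trajectory lies between these two. Thus $m_\infty>0$ means that two ordered stationary states coexist. If $m_\infty=0$, a single stationary state attracts every initial record.

We need the standard solution of the Ising model on this tree~\cite{Georgii}. For coupling $B$, put
\begin{equation}
\begin{aligned}
 T_B(y)&=\artanh(\tanh B\tanh y),\\
 H_B(y)&=(d-1)T_B(y)-y,\\
 \mathsf m_B(y)&=\tanh[y+T_B(y)] .
\end{aligned}
\end{equation}
In a field $g$ with plus boundary spins, the cavity field follows $y\mapsto g+(d-1)T_B(y)$ from $y=\infty$. As the boundary recedes, the root magnetization decreases to $m^+(B,g)=\mathsf m_B(y)$, where $y$ is the largest solution of $H_B(y)=-g$.

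The odd function $H_B$ is strictly concave for $y>0$, with initial slope $(d-1)\tanh B-1$. Therefore
\begin{equation}
 h_c(B)=\max_{y\ge0}H_B(y)
\end{equation}
is positive exactly when $B>J_c=\artanh[1/(d-1)]$. In that case $m^+(B,-h)>0$ for $0\le h<h_c(B)$. The plus phase thus withstands an opposing field, a property tied to the extensive boundary of the graph~\cite{Jonasson1999}. The programmed law has a unique Gibbs state for $J<J_c$.

Now run the sampler on a ball of radius $r$, with the exterior frozen at $+1$. This is a finite network with $A=dJ$, and its fields take values $nJ$ with $n\in\{-d,-d+2,\ldots,d\}$. Let $m_{r,k}$ be the root magnetization after $k$ rounds from the all-plus record. It decreases with $k$, is at least the infinite-tree value, and equals that value when $r\ge k$. Hence
\[
 m_\infty=\inf_k\inf_rm_{r,k}=\inf_r\inf_km_{r,k}.
\]
The last inner infimum is a stationary expectation on the ball, so Eq.~\eqref{eq:bracket} applies to it. Under Eq.~\eqref{eq:condition}, we obtain
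\begin{equation}
 m^+(\beta J,-h)\le m_\infty\le m^+(\beta J,h).
 \label{eq:treebracket}
\end{equation}
In particular, the sampler is ordered if $h<h_c(\beta J)$.

\subsection{Ordering below the equilibrium threshold}\label{sec:window}

First take $\beta=2$ and $h$ from Eq.~\eqref{eq:half}. The function $m^+(B,g)$ is continuous at $g=0$. Indeed, the largest zero of $H_B$ is simple for $B>J_c$, and $H_B$ is strictly decreasing otherwise. Equation~\eqref{eq:treebracket} therefore determines the limiting order parameter exactly:
\begin{equation}
 \lim_{\varepsilon\to0}m_\infty=m^+(2J,0).
 \label{eq:limit}
\end{equation}
For every degree $d\ge3$ and every coupling in the window
\begin{equation}
 J_c/2<J<J_c,
 \label{eq:window}
\end{equation}
there is thus an $\varepsilon_0(d,J)>0$ such that $m_\infty>0$ whenever $\varepsilon\le\varepsilon_0$. The programmed law is disordered throughout this window. The lower endpoint is sharp in the sense that the limit in Eq.~\eqref{eq:limit} vanishes for $J\le J_c/2$.

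Weak reset is not necessary. At fixed $s$, letting $\Delta\to0$ sends $p\to0$ and $\alpha\to s$. The sampler is therefore ordered at all sufficiently short intervals if some $B=\beta J$ satisfies
\begin{equation}
 \delta_0:=\max_n|\phi_s(nJ)-nB|<\min\{1,h_c(B)\}.
 \label{eq:criterion}
\end{equation}
We verify this criterion at $s=0.6$ for every degree. With $X=e^{2a}$, $Y=e^{2y}$, and $\theta=e^{2B}$,
\begin{equation}
\begin{aligned}
 e^{2\phi_{0.6}(a)}&=X\,\frac{4X+1}{X+4},\\
 e^{2H_B(y)}&=\frac1Y\Bigl(\frac{\theta Y+1}{Y+\theta}\Bigr)^{d-1}.
\end{aligned}
\label{eq:rational}
\end{equation}
Table~\ref{tab:criterion} gives the required values for $d=3$ and $4$.

\begin{table}[ht]
\caption{Verification of Eq.~\eqref{eq:criterion} at $s=0.6$ by substitution in Eq.~\eqref{eq:rational}. The equilibrium thresholds are $e^{2J_c}=3$ for $d=3$ and $e^{4J_c}=4$ for $d=4$.}\label{tab:criterion}
\begin{ruledtabular}
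\begin{tabular}{cccccc}
$d$ & Coupling & $\theta$ & $Y$ & $e^{2\delta_0}$ & $e^{2H_B(y)}$\\
3 & $e^{2J}=2.6$ & $4$ & $3$ & $<1.123$ & $>1.149$\\
4 & $e^{4J}=2.95$ & $9/4$ & $2$ & $<1.074$ & $>1.083$
\end{tabular}
\end{ruledtabular}
\end{table}

For $d\ge5$, choose $J=1/d<J_c$ and $B=3J/2$. Then $\delta_0$ is at most the largest absolute value of $\artanh(0.6\tanh a)-a/2$ on $[0,1]$. This concave function vanishes at $0$ and exceeds $-0.007$ at $1$. Its maximum, attained at $\sinh^2a=5/16$, is below $0.036$. On the other side, $(d-1)\tanh[3/(2d)]$ increases with $d$. Choosing $\tanh y=3/8$ gives
\[
 h_c(B)\ge\tfrac32\tanh0.3-\artanh\tfrac38>0.042 .
\]
Hence, at $s=0.6$, every degree $d\ge3$ admits a subcritical programmed coupling at which short intervals produce order.

\subsection{Loss of order at long intervals}\label{sec:long}

The following estimate holds on any $d$-regular graph. Reversing one neighbor changes $u=\tanh a$ by at most $2\tau$, where
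\[
 \tau=\tanh J\ \ (d\text{ odd}),\qquad
 \tau=\tfrac12\tanh2J\ \ (d\text{ even}).
\]
The derivative of Eq.~\eqref{eq:mean} with respect to $u$ is bounded by $1+2E$. One neighbor therefore changes an outcome probability by at most $(1+2E)\tau$, while the spin itself changes it by $U\le E$. As in Dobrushin's criterion~\cite{Lebowitz1990}, two records driven by common random numbers disagree at a given site after $k$ rounds with probability at most $\Lambda^k$, where
\begin{equation}
 \Lambda=E+(1+2E)\,d\tau .
 \label{eq:contraction}
\end{equation}
Define $J_0$ by $d\tau=1$. For every $s$ and every $J<J_0$,
\begin{equation}
 m_\infty=0\quad\text{if}\quad
 \kappa\Delta>\log\frac{1+2d\tau}{1-d\tau}.
 \label{eq:disorder}
\end{equation}

For $d\ge3$ one has $\tanh2J_0\ge2d/(d^2+1)>1/(d-1)$, so $J_0>J_c/2$. The definitions also give $1/d<J_0<J_c$. Fix any $J$ in the nonempty window
\begin{equation}
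 J_c/2<J<J_0
 \label{eq:switch}
\end{equation}
and any $s>1-\varepsilon_0(d,J)$. Changing $\Delta$ alone then takes the tree from a unique stationary state to coexisting ordered states. The same is true at $s=0.6$ for every $d\ge4$, since the couplings chosen above lie below $J_0$. For $d=4$ this follows from $e^{4J_0}=3$.

A weaker bound covers all $J<J_c$. Equation~\eqref{eq:mean} gives $\E[z'|z,a]\le\tanh a+2E$. This is at most $\tanh(a+g)$ for $g=2E\cosh^2(dJ+1)$, provided $g\le1$. The record is then dominated by parallel heat-bath updates in the field $g$. On a ball of the tree, those updates split into two Gibbs samplers that alternate between the sublattices, so their one-site marginals converge to the Ising ones. Using $T_J(y)\le y\tanh J$ for $y\ge0$, we find
\begin{equation}
 m_\infty\le m^+(J,g)\le
 \frac{4\cosh^2(dJ+1)}{1-(d-1)\tanh J}\,e^{-\kappa\Delta}.
 \label{eq:residual}
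\end{equation}
Lengthening the interval thus suppresses the magnetization at least exponentially in the entire window~\eqref{eq:window}.

\section{Finite networks and lifetime of the ordered phase}\label{sec:finite}
\subsection{Free-energy barrier of the comparison law}

Take a uniformly random $d$-regular graph on $N$ vertices, with $d\ge3$ fixed, coupling $J$, and zero bias. The estimates below hold with probability tending to one over the graph. Fix
\[
 B>J_c,\quad 0<h<\min\{1,h_c(B)\},
\]
and a level $0<\bar m<m^+(B,-h)$. We first show that the Ising law $\mu$ with coupling $B$ and field $-h$ has a barrier below its plus phase. Such equilibrium barriers are known~\cite{Can2021,Gheissari2025}; we derive the form needed here.

We use two published facts about the zero-field partition function. The first is the annealed bound~\cite{Can2019,Galanis2016}: the expected contribution of configurations with magnetization $m$ is at most $e^{N\Phi(m)+o(N)}$, uniformly in $m$, where
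\[
 \Phi(m)=\frac d2\max_\omega\bigl[\mathcal S(\omega)+B\,\omega(\sigma\sigma')\bigr]
 -(d-1)\mathcal S(\omega_1).
\]
Here $\omega$ ranges over laws of two spins $\sigma,\sigma'$ whose common marginal $\omega_1$ has mean $m$, and $\mathcal S$ is the Shannon entropy. Markov's inequality gives the same bound for a typical graph, simultaneously for all $m$. The second fact is that the logarithm of the full partition function, divided by $N$, converges to $\max\Phi$~\cite{Dembo2010,Galanis2016}.

The maximizing law is $\omega\propto e^{B\sigma\sigma'+y(\sigma+\sigma')}$ with $m=\mathsf m_B(y)$. Thus
\begin{equation}
 \Phi'(m)=(d-1)\artanh m-d\,y=H_B(y).
\end{equation}
Let $y_-<y_+$ be the positive solutions of $H_B(y)=h$, and choose
\[
 \max\{\bar m,\mathsf m_B(y_-)\}<m_1<m_2<m_3<\mathsf m_B(y_+).
\]
For $0\le g\le h$, the function $\Phi(m)-gm$ on $[m_1,1]$ increases up to $m^+(B,-g)\ge\mathsf m_B(y_+)$ and then decreases. Its maximum $\Psi(g)$ obeys $\Psi'(g)=-m^+(B,-g)$. On $[m_1,m_3]$ it stays below $\Psi(g)-3c$, for some $c\in(0,1)$ independent of $g$.

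Put $W=\{M\ge m_2\}$ and
\[
 \psi_N(g)=\frac1N\log\sum_{\bm z\in W}
 \exp\Bigl(B\sum_{\langle ij\rangle}z_iz_j-gNM\Bigr).
\]
The two facts above and spin-reversal symmetry give $\psi_N(0)\to\Psi(0)$. We extend this to a lower bound at $g=h$.

Suppose that $\psi_N(g)\ge\Psi(g)-c$. The Ising law in the field $-g$, conditioned on $W$, then gives weight at most $e^{-cN}$ to $\{M\le m_3\}$. For fixed $r$, all but $o(N)$ vertices have a tree as their radius-$r$ neighborhood. At such a vertex, condition on the spins at distance $r$ or more. Except with probability $e^{-cN}$, these spins already guarantee $W$, so the interior has an ordinary Gibbs law. The central spin then has mean at most $m^+_r(g)$, its value for plus boundary spins. Therefore
\[
 -\psi_N'(g)\le m^+_r(g)+o(1),
\]
uniformly over such $g$.

Since $m^+_r(g)$ decreases to $-\Psi'(g)$, we can fix $r$ with $\int_0^h(m^+_r+\Psi')\,dg<c/2$. Integration from $g=0$ gives $\psi_N\ge\Psi-c/2-o(1)$ for as long as the supposition holds. By continuity it cannot fail on $[0,h]$. At $g=h$ we conclude that
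\begin{equation}
 \mu(m_1\le M<m_2)\le e^{-cN}\mu(W).
 \label{eq:barrier}
\end{equation}

\subsection{Exponential memory of the measured network}

Let the sampler satisfy Eq.~\eqref{eq:condition} with this $h$ and with $\beta J=B$. A single round could jump across the barrier, so we bound that event first. Passing from $M<m_1$ to $W$ requires at least $(m_2-m_1)N/2$ flips and has probability at most $2^N(2p)^{(m_2-m_1)N/2}$. The all-plus configuration alone gives $\mu(W)\ge2^{-N}e^{-2hN}$. Hence there is a $p_0>0$, independent of $N$, such that the jump probability is at most $e^{-N}\mu(W)$ for $p\le p_0$.

Let $F_k(\bm z)$ be the probability that the record started at $\bm z$ stays in $W$ through round $k$. Then $F_0=\bm1_W$ and $F_{k+1}=\bm1_WPF_k$, so every $F_k$ is increasing. Equations~\eqref{eq:oneround} and~\eqref{eq:barrier} give
\begin{align*}
 \mu(F_{k+1})&=\mu(PF_k)-\mu(\bm1_{W^c}PF_k)\\
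 &\ge\mu(F_k)-2e^{-cN}\mu(W).
\end{align*}
The function $F_k$ vanishes outside $W$ and is largest at the all-plus record, where it is therefore at least $\mu(F_k)/\mu(W)$. Starting from that record,
\begin{equation}
 \Pr\bigl[M<\bar m\text{ within }k\text{ rounds}\bigr]\le2ke^{-cN}.
 \label{eq:lifetime}
\end{equation}
This applies to both regimes of Sec.~\ref{sec:window}, for small enough $\varepsilon$ or $\Delta$ chosen independently of $N$. Since $\pi(M>0)\le1/2$, the mixing time is exponential in $N$.

At the long intervals of Eq.~\eqref{eq:disorder}, the total variation distance from $\pi$ after $k$ rounds is instead at most $N\Lambda^k$. The same coupling shows that reversing one spin changes $P^kM$ by at most $2\Lambda^k/N$. Iterate the identity $\Var_\pi F=\pi(\Var[F(\bm z')|\bm z])+\Var_\pi(PF)$ and apply the Efron--Stein inequality to the independent outcomes of each round. This yields
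\begin{equation}
 \pi(M^2)\le\frac{1}{N(1-\Lambda^2)} .
 \label{eq:variance}
\end{equation}
In the window~\eqref{eq:switch} with $s$ near one, the interval alone thus separates mixing in $O(\log N)$ rounds from magnetic memory lasting $e^{\Omega(N)}$ rounds, at every degree $d\ge3$.

\section{Extension to stationary order in sparse population networks}\label{sec:stationary}

We next locate the threshold of the stationary law itself, with the long-time limit taken before $N\to\infty$. Here $s$ and $\Delta$ are arbitrary, and the small parameter is the inhomogeneity of the fields.

\subsection{Approximate population dynamics}

Divide the spins into $n$ populations of sizes $N_\ell\ge\chi N$, with $n$ and $\chi>0$ fixed. Let $\bm M$ be the vector of their magnetizations and $\|\cdot\|$ the maximum norm. Let $C$ be a nonnegative irreducible $n\times n$ matrix with Perron eigenvalue $\lambda>0$ and positive right eigenvector $\bm v$, $\|\bm v\|=1$. Our only assumption on the weights is that
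\begin{equation}
 \frac1{N_\ell}\sum_{i\in\ell}\bigl|a_i(\bm z)-(C\bm M)_\ell\bigr|\le\eta
 \label{eq:uniform}
\end{equation}
for all $\ell$ and $\bm z$. Individual couplings may have either sign.

The dense networks of Ref.~\cite{Wang2026} have $\eta\to0$. A $d$-regular graph with $J=K/d$ has $n=1$ and $C=K$. By the Cauchy--Schwarz inequality one may take $\eta=K\lambda_*/d$, where $\lambda_*$ is the largest absolute nontrivial adjacency eigenvalue. Friedman's theorem gives $\lambda_*\le2\sqrt{d-1}+o(1)$ for a typical random regular graph~\cite{Friedman2008}, so $\eta=2K/\sqrt d$ suffices.

The limiting map of Ref.~\cite{Wang2026} is $f_\ell(\bm m)=U(x_\ell)m_\ell+D(x_\ell)$ with $\bm x=C\bm m$. It is odd, Lipschitz, and order preserving on $[-1,1]^n$, and
\begin{equation}
 f_\ell(\bm m)-m_\ell=[1-U(x_\ell)]\,[\bar z(x_\ell)-m_\ell].
 \label{eq:drift}
\end{equation}
The response $\bar z=\tanh\phi_\alpha$ is strictly concave on the positive half-line, with initial slope $G=1+\alpha$~\cite{Wang2026}. For $n=1$ and $KG>1$, the equation $m=\bar z(Km)$ has a unique positive solution $m_*$, which attracts every positive initial value.

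The derivative of Eq.~\eqref{eq:mean} with respect to $a$ is $2p|w'|\le3$. Equation~\eqref{eq:uniform} and Hoeffding's inequality therefore give, for the next record,
\begin{equation}
 \Pr\bigl[\|\bm M'-\bm f(\bm M)\|\ge3\eta+r\bigm|\bm z\bigr]\le2ne^{-\chi Nr^2/2}.
 \label{eq:hoeffding}
\end{equation}

Call a closed set $W\subset[-1,1]^n$ a trap if $\bm f(W)$ is at distance at least $2r>0$ from the complement of $W$ in the cube. For $3\eta\le r$, the probability of leaving it in one round is at most $2ne^{-3c_0N}$, with $c_0=\chi r^2/6$. We compare entrance and exit costs, as in the theory of small random perturbations~\cite{Freidlin}. At stationarity, for fixed $k$,
\begin{align*}
 &\Pr[\bm M(0)\notin W,\ \bm M(k)\in W]\\
 &\quad=\Pr[\bm M(0)\in W,\ \bm M(k)\notin W]\le2nke^{-3c_0N}.
\end{align*}
Let $V$ be disjoint from $W$. Suppose that every record with $\bm M\in V$ leads to $\bm M(k)\in W$ with probability at least $e^{-c_0N}$. Then, for large $N$,
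\begin{equation}
 \pi(\bm M\in V)\le e^{-c_0N}.
 \label{eq:trap}
\end{equation}
In particular, this supposition holds if $\bm f^{k-1}(V)\subset W$ and $\eta$ is small enough. Equation~\eqref{eq:hoeffding} and Lipschitz continuity then make the entrance probability tend to one.

\subsection{Stationary threshold and its domain}

Fix a small tolerance $\xi>0$, and suppose first that $\lambda G\le1$. The iterates $\bm f^k(\bm1)$ decrease to a fixed point $\bm m\ge0$. By Eq.~\eqref{eq:drift}, $\bm m\le GC\bm m$, with a strict inequality in some component unless $\bm m=0$. Pairing with the left Perron vector forces $\bm m=0$. Monotonicity and oddness then give $\bm f^k\to0$ uniformly on the cube. The box $W=\{|m_\ell|\le\xi v_\ell\text{ for all }\ell\}$ is a trap because $\bar z(\lambda\xi v_\ell)<\xi v_\ell$. Equation~\eqref{eq:trap} applies to its complement.

Now let $\lambda G>1$. For some $x_0>0$, we have $\bm f(x\bm v)>x\bm v$ in every component whenever $0<x\le x_0$. Hence $W=\{\bm m\ge x_0\bm v\}$ is a trap. For $n=1$, use instead the trap $W=\{\,||m|-m_*|\le\xi\}$. In either case, for each $\zeta>0$, finitely many iterations send the whole set $\{\bm m\ge\zeta\bm1\}$ into $W$. It remains to show that this set can be reached from the unstable center at a cost smaller than $c_0$.

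For $\eta\le1/2$, at least half of the sites in each population have $|a_i|\le\|C\|+1$. At those sites both outcomes have probability at least some $q_0>0$ that depends only on $C$, $s$, and $\kappa\Delta$. Choose $\zeta<q_0/8$ so small that
\[
 (2\zeta/q_0)\log(1/q_0)<c_0/2 .
\]
Require $\lceil2\zeta N_\ell/q_0\rceil$ specified such sites in each population to return $+1$. This event has probability at least $q_0^ne^{-c_0N/2}$. Conditioning on it keeps the outcomes independent and raises the mean of each $M_\ell'$ by at least $4\zeta$.

If $\bm f(\bm M)\ge-\zeta\bm1$ and $3\eta\le\zeta$, the conditioned means are at least $2\zeta$. Then $\bm M'\ge\zeta\bm1$ with conditional probability tending to one. For small enough $\eta$, the record goes on to $W$ in a fixed number of rounds, again with probability tending to one. Equation~\eqref{eq:trap} therefore applies to a small ball $V$ around the origin. For $n=1$ it applies to the entire complement of $W$, using the outcome $-1$ when $M<0$.

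We have shown that there are $\eta_0,c>0$, depending on $C,\chi,s,\kappa\Delta$, and $\xi$, such that for $\eta\le\eta_0$ and all large $N$,
\begin{equation}
\begin{aligned}
 \pi(\|\bm M\|>\xi)&\le e^{-cN}&&\text{if }\lambda G\le1,\\
 \pi(\|\bm M\|\le c)&\le e^{-cN}&&\text{if }\lambda G>1 .
\end{aligned}
\label{eq:stationary}
\end{equation}
For a single population above threshold,
\begin{equation}
 \pi\bigl(\,||M|-m_*|>\xi\bigr)\le e^{-cN}.
 \label{eq:bimodal}
\end{equation}

For dense population networks, the linear instability criterion $\lambda G=1$ of Ref.~\cite{Wang2026} is thus the exact threshold of the stationary law. On the complete graph at zero bias, the law of $M$ converges to equal point masses at $\pm m_*$ for $KG>1$ and to a point mass at zero otherwise.

The same estimates hold on sparse graphs. Take any $s>0$ and $1/(1+s)<K<1$, and any interval short enough that $KG>1$. For every sufficiently large fixed $d$, the stationary law on a random $d$-regular graph with $J=K/d$ is bimodal in the sense of Eq.~\eqref{eq:bimodal}. Since $J<J_0<J_c$, the programmed law is disordered, and Eq.~\eqref{eq:variance} gives $\pi(M^2)=O(1/N)$ on the same graph at long intervals. Every coupling in the Curie--Weiss window therefore supports a stationary transition at bounded degree.

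\section{Discussion and conclusions}

Ordering induced by the measurement--feedback interval does not require dense coupling. It occurs at degree three, the smallest degree for which the regular tree has an equilibrium transition. The proof rests on Eq.~\eqref{eq:oneround}, which absorbs both the nonlinearity of the measured response and the effect of simultaneous updates into a small uniform field. For weak reset, the remaining effect of measurement is to halve the temperature on any ferromagnetic graph. Trees and random regular graphs retain their ordered phase in a small opposing field, so order persists there at zero bias and a nonzero interval. At large degree, the threshold of Ref.~\cite{Wang2026} is recovered for the stationary law.

Several limits of the analysis remain. The constant $\Gamma$ is far from optimal, and the intervals it certifies at fixed $s$ are very short. At small degree we neither locate the critical interval nor prove it unique, and our finite-graph result concerns the lifetime of order rather than stationary bimodality. For $J_0\le J<J_c$, Eq.~\eqref{eq:residual} bounds the long-interval magnetization without showing that it vanishes exactly. On Euclidean lattices any opposing field destroys the plus phase, so Eq.~\eqref{eq:square} does not establish coexistence at zero bias and fixed $\varepsilon>0$. That question belongs to the general problem of coexistence under irreversible perturbations~\cite{Crawford2016}. Readout and feedback were taken to be ideal throughout.

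\end{document}
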